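\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The genealogy of Galton-Watson trees without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample $k$ particles at a large time from a non-explosive continuous-time Galton-Watson tree. Which family trees can appear in the limit? We show that for every offspring law with infinite mean, and for every critical law with rapidly decaying survival probability, the genealogy is asymptotically a Bolthausen-Sznitman coalescent run on an explicit random clock. We then find all non-degenerate limits on diverging time scales, with their exact domains of attraction. There are four families, one of which is that of Harris, Johnston and Pardo (2024).
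\end{abstract}

\section{Introduction}
Consider a population founded by one particle, in which each particle lives for an independent standard exponential time and then leaves a random number of children with the law of $L$. Let $N_t$ be the population size at time $t$, and put
\[ f(s):=\E[s^L],\qquad F_t(s):=\E[s^{N_t}],\qquad m:=\E[L]\in[0,\infty]. \]
Given $N_T\ge k$, label a uniform sample of $k$ distinct particles alive at time $T$ by $1,\dots,k$. Let $\pi^{k,T}_t$ be the partition that groups the labels according to their ancestor at time $t$. We mostly work backwards in time, with $\rho^{k,T}_t:=\pi^{k,T}_{T-t}$, which is taken to be a single block for $t\ge T$. Unless another conditioning is displayed, laws of these processes are conditional on $\{N_T\ge k\}$.

Johnston \cite{J19} computed the law of $\pi^{k,T}$ for fixed $T$. He obtained its limit as $T\to\infty$ when $m\ne1$ and $\E[L\log_+L]<\infty$, and when $m=1$ and the variance is finite (see also \cite{HJR}). Harris, Johnston and Pardo \cite{HJP} extended the critical case to laws for which $f(1-x)-(1-x)$ is regularly varying at zero with index $\alpha\in(1,2]$. These results leave out the critical index $\alpha=1$, critical laws without regular variation, and all laws with infinite mean. They also do not say whether regular variation is necessary.

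Our aim is to treat every non-explosive offspring law. The main results are Theorem \ref{T:BS}, which says exactly when the genealogy is governed by the Bolthausen-Sznitman coalescent on its natural clock, and Theorem \ref{T:class}, which lists all the universality classes. We begin with an informal look at samples of size two.

\section{The case $k=2$}
Let $\tau_T$ be the time at which two sampled particles last had a common ancestor, and let $X_T:=T-\tau_T$. It is convenient to use the variable $x=1-s$, and to write
\[ q_t(x):=1-F_t(1-x),\qquad Q(t):=q_t(1),\qquad \psi(x):=f(1-x)-(1-x),\qquad h(x):=\frac{\psi(x)}x. \]
Thus $Q(t)=\P(N_t>0)$. Kolmogorov's equations \cite[Chapter III]{AN} read
\begin{equation}\label{kolm}
\partial_tq_t(x)=-\psi(q_t(x))=-\psi(x)q_t'(x).
\end{equation}
Let $P_T$ be a random variable with density $q_T'(x)/Q(T)$ on $(0,1)$, and set
\[ x_t:=q_t(P_T),\qquad t\ge0. \]
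In particular $x_0=P_T$, and $x_T$ is uniform on $(0,Q(T))$. Lambert's formula \cite[Corollary 1]{Lam} for the law of $\tau_T$ can be rewritten as
\begin{equation}\label{pair}
\P(X_T>t,\ N_T\ge2\mid N_T>0)=\E\left[\frac{\psi'(x_t)-\psi'(x_T)}{h(x_0)}\right],\qquad 0<t<T.
\end{equation}
This is also a special case of Theorem \ref{T:poly} below. Now $\psi'=h+xh'$. If the terms $xh'$ and $\psi'(x_T)$ can be neglected, the right-hand side becomes $\E[e^{-\Lambda_T(t)}]$, where
\begin{equation}\label{clock}
\Lambda_T(t):=\log\frac{h(x_0)}{h(x_t)}.
\end{equation}
So the two lines merge at rate one when time is measured by the clock $\Lambda_T$.

\subsection{The case $k=2$, supercritical}
When $m=\infty$, the function $|h|$ tends to infinity at zero, but it may do so very irregularly, and $xh'$ need not be small compared with $h$. The point is that $x_t$ moves very quickly through the places where $xh'$ is not small, and so is unlikely to be found there at a given time. Consequently the approximation holds for every non-explosive law. For instance, if $\P(L>n)\sim c\,n^{-1}(\log n)^{\beta-1}$ with $0<\beta<1$, we will see that
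\[ \P(\tau_T\le uT)\to u^{\beta/(1-\beta)},\qquad 0<u<1. \]

\subsection{The case $k=2$, critical}
When $m=1$ there are two natural time scales, namely $T$ and $w(T):=1/h(Q(T))$. The latter is the order of the remaining lifetime of a population that has survived until $T$. In the setting of \cite{HJP} the two are comparable. When $w(T)=o(T)$ the approximation above is valid, and the sample may coalesce long before the root is reached. For instance, for a critical law with the tail above and $\beta<0$,
\[ \P\big(X_T>t\,w(T)\big)\to\int_0^\infty e^{-v}\Big(\frac{v}{v+t}\Big)^{\delta}dv,\qquad \delta=\frac{|\beta|}{1+|\beta|}, \]
and $w(T)$ has order $T^\delta$.

\section{Main results}

\subsection{Overview of results}
There are two fixed-$T$ results. Theorem \ref{T:poly} expresses the law of $\rho^{k,T}$ as the expectation of a universal polynomial. Theorem \ref{T:bound} bounds its distance from a time-changed Bolthausen-Sznitman coalescent. As $T\to\infty$, the picture is as follows.
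\begin{itemize}
\item If $m=\infty$, the distance always tends to zero.
\item If $m=1$, the distance tends to zero exactly when $w(T)=o(T)$. There is a scaling limit exactly when either the hypothesis of \cite{HJP} holds, or $w(T)=o(T)$ and $w$ is regularly varying with positive index.
\item If $m$ is finite and $m\neq1$, the genealogy converges without rescaling, and no $L\log L$ condition is needed.
\end{itemize}

\subsection{Definitions}
\emph{The function $h$.} We have
\begin{equation}\label{hseries}
h(x)=1-\sum_{j\ge0}\P(L>j)(1-x)^j,\qquad 0<x\le1.
\end{equation}
Under the hypotheses below, $h$ is therefore strictly increasing and concave, with $h(0+)=1-m$ and $h(1)=\P(L=0)$. By \eqref{kolm}, $h(q_t(x))$ has constant sign in $t$, and its modulus is non-increasing. So $\Lambda_T$ is almost surely well defined, non-negative and non-decreasing. We set
\[ h_i:=\Big(x\frac{d}{dx}\Big)^ih,\qquad \bh:=(h_0,h_1,h_2,\dots),\qquad \Delta(x):=h(x)-h(x/2). \]

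If $m\le 1$, we put $w(v):=1/h(Q(v))=-Q(v)/Q'(v)$ for $v\ge0$. If $m>1$, then $h$ has a unique zero $x^*=\lim_tQ(t)$. In that case each $q_t$ is a bijection of $(0,x^*)$, with inverse $q_{-t}$, and we put
\[ \chi(v):=q_{-v}(x^*/2),\qquad g(v):=-h(\chi(v)),\qquad v\in\R. \]
The function $\chi$ decreases from $x^*$ to $0$, and $g=-\chi'/\chi$ increases strictly from $0$ to $m-1$.

\medskip
\emph{Chains.} Given times $0=t_0<t_1<\dots<t_n<t_{n+1}=T$, a \emph{chain} is a sequence $\gamma_0,\dots,\gamma_{n+1}$ of successively coarser (possibly equal) partitions of $\{1,\dots,k\}$, where $\gamma_0$ consists of singletons and $\gamma_{n+1}$ has one block. Each block $\Gamma\in\gamma_i$ is a union of $j_i(\Gamma)$ blocks of $\gamma_{i-1}$.

\medskip
\emph{The Bolthausen-Sznitman coalescent.} We write $(\BS(r))_{r\ge0}$ for this Markov process on partitions of $\{1,\dots,k\}$, started from singletons and independent of everything else, and we let $\BS(\infty)$ be a single block. Suppose that $\gamma$ has $b$ blocks, that $\gamma'$ has $b'$ blocks, and that each $\Gamma\in\gamma'$ is a union of $j(\Gamma)$ blocks of $\gamma$. The probability of moving from $\gamma$ to $\gamma'$ in time $r$ is \cite{BS,Pit}
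\begin{equation}\label{BStrans}
\frac{(b'-1)!}{(b-1)!}\,e^{-r(b'-1)}\prod_{\Gamma\in\gamma'}\ \prod_{l=1}^{j(\Gamma)-1}(l-e^{-r}).
\end{equation}
Any $b$ given blocks remain distinct for time $r$ with probability $e^{-r(b-1)}$.

\medskip
\emph{Scaling limits.} Convergence of processes means convergence of finite-dimensional distributions. We say that the genealogy has a \emph{scaling limit} on the scale $a_T$ if $a_T\to\infty$, the process $(\rho^{k,T}_{a_Tt})_{t>0}$ converges for every $k$, and $X_T/a_T$ converges in law to a non-constant random variable $X$ with values in $(0,\infty)$. By the convergence of types theorem, such a scale is unique up to asymptotic equivalence and a constant factor.

\subsection{Hypotheses}
We assume only that $\P(L\ge2)>0$ and that the process does not explode, that is, $\int_{0+}dx/|\psi(x)|=\infty$. These are the standing hypotheses of \cite{J19}.

\subsection{Fixed-$T$ results}
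Let $\mathbf y=(y_0,y_1,\dots)$ and $\mathbf z=(z_0,z_1,\dots)$ be indeterminates, and let $D$ be the derivation with $Dy_i=y_0y_{i+1}$ and $Dz_i=z_0z_{i+1}$. Define polynomials $B_j(\mathbf y,\mathbf z)$ by
\begin{equation}\label{rec}
B_1=1,\qquad B_{j+1}=\big(j(y_0+y_1)-(z_0+z_1)\big)B_j-DB_j.
\end{equation}
They do not depend on the offspring law.

\begin{thm}\label{T:poly}
For every $n\ge0$ and every chain,
\begin{equation}\label{poly}
\P\big(\rho^{k,T}_{t_i}=\gamma_i\ \forall i\le n,\ N_T\ge k\,\big|\,N_T>0\big)
=\E\Bigg[\frac{\prod_{i=1}^{n+1}\prod_{\Gamma\in\gamma_i}B_{j_i(\Gamma)}\big(\bh(x_{t_{i-1}}),\bh(x_{t_i})\big)}{(k-1)!\,h(x_0)^{k-1}}\Bigg].
\end{equation}
\end{thm}

Let $d_{k,n}(T)$ be the supremum, over all $0<t_1<\dots<t_n<\infty$, of the total variation distance between the laws of
\[ \big(\rho^{k,T}_{t_1},\dots,\rho^{k,T}_{t_n}\big)\qquad\text{and}\qquad\big(\BS(\Lambda_T(t_1)),\dots,\BS(\Lambda_T(t_n))\big). \]

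\begin{thm}\label{T:bound}
There are constants $C_{k,n}$, independent of $T$ and of the offspring law, such that $d_{k,n}(T)\le C_{k,n}\eps_T$, where
\[ \eps_T:=\sup_{0\le t\le T}\E\left[1\wedge\frac{\Delta(x_t)}{|h(x_0)|}\right]+\E\big[e^{-\Lambda_T(T)}\big]. \]
\end{thm}

\subsection{Asymptotic-$T$ results}
Our first main result requires no regularity of the offspring law.

\begin{thm}\label{T:BS}
We have $d_{k,n}(T)\to0$ for all $k$ and $n$ if and only if either
\begin{itemize}
\item[(a)] $m=\infty$, or
\item[(b)] $m=1$ and $w(T)=o(T)$.
\end{itemize}
\end{thm}

When $m=1$, the function $w$ increases and $Q(2T)/Q(T)=\exp(-\int_T^{2T}dv/w(v))$. So the condition $w(T)=o(T)$ is equivalent to $\P(N_{2T}>0\mid N_T>0)\to0$. By Karamata's theorem, it holds for every critical law with $\psi$ regularly varying of index $1$.

Our second main result is the classification. For $\alpha\in(1,2]$, let $\nu^{(k,\alpha)}$ be the process of \cite{HJP}. Theorems 1 and 2 of that paper state that if $m=1$ and $\psi$ is regularly varying at zero with index $\alpha$, then $(\pi^{k,T}_{Tu})_{u\in[0,1]}$ converges to $\nu^{(k,\alpha)}$, whose law depends only on $(k,\alpha)$ and whose split times have a density on $(0,1)$. Below, $\mathcal E$ is a standard exponential variable independent of $\BS$.

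\begin{thm}\label{T:class}
The genealogy has a scaling limit if and only if one of the following holds.
\begin{itemize}
\item[\textup{I.}] $m=1$ and $\psi$ is regularly varying at zero with index $\alpha\in(1,2]$; equivalently, $m=1$ and $w(T)/T\to\alpha-1>0$. The scale is $T$, and the limit is $\nu^{(k,\alpha)}_{(1-t)_+}$.
\item[\textup{II.}] $m=1$, $w(T)=o(T)$, and $w$ is regularly varying with index $\delta\in(0,1]$. The scale is $w(T)$, and the limit is
\[ \BS\big(\delta\log(1+t/\mathcal E)\big). \]
\item[\textup{III.}] $m=\infty$ and $g$ is regularly varying with index $\theta\in(0,\infty)$. The scale is $T$, and the limit is
\[ \BS\big(-\theta\log(1-t)_+\big). \]
\item[\textup{IV.}] $m=\infty$ and, for some $a_T\to\infty$, $g(T-a_Tt)/g(T)\to e^{-t}$ for all $t>0$. The scale is $a_T$, and the limit is $\BS(t)$.
\end{itemize}
Moreover, if $m=1$ and $\tau_T/T$ converges in law to anything other than the constant $1$, then \textup{I} holds.
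\end{thm}

Sufficiency in case I is the theorem of \cite{HJP}. The last assertion shows that their hypothesis is necessary already for $k=2$. When $m=\infty$, the genealogy may also live on a bounded or vanishing scale. We do not list the limits arising there, although Theorem \ref{T:BS} reduces their study to that of the explicit clock \eqref{superclock}.

The remaining laws are simpler, and we include them to complete the picture. Put $\mathbf e:=(1-m,0,0,\dots)$.

\begin{thm}\label{T:finite}
\begin{itemize}
\item[(a)] If $1<m<\infty$, then $(\pi^{k,T}_t)_{t>0}$ converges and $\tau_T$ is tight. The limiting probabilities are given by the right-hand side of \eqref{poly}, with $\bh(x_0)$ replaced by $\mathbf e$ and $x_{T-t}$ by $q_{-t}(Z)$, where $Z$ is uniform on $(0,x^*)$.
\item[(b)] If $m<1$, then $(\rho^{k,T}_t)_{t>0}$ converges and $X_T$ is tight. The limiting probabilities are proportional to the right-hand side of \eqref{poly}, with $\bh(x_T)$ replaced by $\mathbf e$ and $x_t$ by $Q(R+t)$, where $R$ is exponential with rate $1-m$.
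\end{itemize}
\end{thm}

All the classes in Theorem \ref{T:class} occur, and a single family of tails displays most of the new behaviour.

\begin{cor}\label{C:ex}
Suppose $\P(L>n)\sim c\,n^{-1}(\log n)^{\beta-1}$, with $c>0$ and $\beta\le1$.
\begin{itemize}
\item If $\beta<0$ and $m=1$, then \textup{II} holds with $\delta=|\beta|/(1+|\beta|)$.
\item If $\beta=0$, then $(\pi^{k,T}_{T^u})_{0<u<1}$ converges to $(\BS(\log(1/u)))_{0<u<1}$.
\item If $0<\beta<1$, then \textup{III} holds with $\theta=\beta/(1-\beta)$.
\item If $\beta=1$, then $(\rho^{k,T}_t)_{t>0}$ converges to $(\BS(ct))_{t>0}$.
\end{itemize}
Further, \textup{II} holds with $\delta=1$ if $m=1$ and $\sum_{j>n}\P(L>j)\sim e^{-\sqrt{\log n}}$, and \textup{IV} holds with $a_T=\sqrt{2T}$ if $\P(L>n)\sim1/(n\log\log n)$.
\end{cor}

\subsection{Further discussion of related literature}
Our starting point is the fixed-$T$ formula of \cite{J19}, recalled in \eqref{johnston}. The law of $1-P_T$ is the case $k=1$ of the mixing measure in that paper; see Johnston and Lambert \cite{JL} for the interpretation of such mixtures through Poissonisation.

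Lager{\aa}s and Sagitov \cite{LS} treated the critical index $\alpha=1$ under a further regularity condition of Zubkov. They study the reduced process, which records the ancestors of the entire population rather than those of a sample. The two questions involve different scales. Given survival, the whole population has a single ancestor at time $T-t$ with probability $Q(t)q_{T-t}'(Q(t))/Q(T)=w(t)/w(T)$. So in class II the population coalesces on the scale $T$, while a sample coalesces on the scale $w(T)=o(T)$. Slack \cite{Sla} proved that regular variation is necessary for a Yaglom-type limit for the population size. The last assertion of Theorem \ref{T:class} is a genealogical counterpart, with a different proof.

Bertoin and Le Gall \cite{BLG} identified the genealogy of Neveu's continuous-state branching process with the Bolthausen-Sznitman coalescent, and the case $\beta=1$ of Corollary \ref{C:ex} is a discrete analogue of their theorem. Schweinsberg \cite{Sch} obtained this coalescent from populations of fixed size with offspring tails of order $1/n$. Athreya \cite{Ath} showed that, in discrete time, offspring tails of index in $(0,1)$ lead to coalescence in the recent past. In continuous time such laws explode, and their behaviour near explosion has recently been described by Harris, Johnston and Pardo \cite{HJP26}; they lie outside our hypotheses. The variable $V$ of Section \ref{S:super} plays the role of Grey's limit variable \cite{Grey} for infinite-mean processes. The functional equation in the proof of Proposition \ref{P:super} is the familiar one from de Haan's theory \cite[Chapter 3]{BGT}.

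\subsection{Organisation of the paper}
Section \ref{S:fixed} proves Theorems \ref{T:poly} and \ref{T:bound}. Section \ref{S:asy} treats the supercritical, critical and subcritical cases in turn, and then assembles the asymptotic results.

\section{Proofs of fixed-$T$ results}\label{S:fixed}

\subsection{Derivatives of the generating functions}
The first lemma controls every derivative of $h$ by one increment. It replaces the regularity assumptions that would otherwise be needed.

\begin{lem}\label{L:h}
For $x\in(0,1]$ and $i\ge1$,
\[ x^i|h^{(i)}(x)|\le2^ii!\,\Delta(x),\qquad\text{and hence}\qquad|h_i(x)|\le C_i\Delta(x), \]
with universal constants $C_i$. Moreover $\Delta\le1-h$, and $\Delta\le h/2$ if $m\le1$.
\end{lem}
\begin{proof}
Expanding $(1-x+x/2)^j$ in \eqref{hseries} gives $\Delta(x)=\sum_{i\ge1}(x/2)^i|h^{(i)}(x)|/i!$. This proves the first bound. The second follows because $h_i$ is a fixed linear combination of the functions $x^lh^{(l)}$, $1\le l\le i$. Since $x(1-h(x))=1-f(1-x)$ increases, we have $1-h(x/2)\le2(1-h(x))$, that is, $\Delta\le1-h$. If $m\le1$, concavity and $h(0+)\ge0$ give $h(x/2)\ge h(x)/2$.
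\end{proof}

\begin{lem}\label{L:B}
The polynomial $B_j$ is homogeneous of degree $j-1$, and reduces to $\prod_{l=1}^{j-1}(ly_0-z_0)$ when $y_i=z_i=0$ for all $i\ge1$. For $x\in(0,1)$,
\begin{equation}\label{deriv}
\psi(x)^jF_t^{(j)}(1-x)=\psi(q_t(x))\,B_j\big(\bh(x),\bh(q_t(x))\big).
\end{equation}
\end{lem}
\begin{proof}
The derivation $D$ raises degrees by one, and its image lies in the ideal generated by the $y_i,z_i$ with $i\ge1$. So the first two claims follow from \eqref{rec}.

For $j=1$, \eqref{deriv} is \eqref{kolm}. The operator $\psi(x)\frac{d}{dx}$ sends $h_i$ to $h_0h_{i+1}$, and by \eqref{kolm} it commutes with composition with $q_t$. It therefore acts as $D$ on polynomials in $\bh(x)$ and $\bh(q_t(x))$. Applying it to \eqref{deriv}, we get
\[ j\psi'(x)\psi(x)^jF_t^{(j)}(1-x)-\psi(x)^{j+1}F_t^{(j+1)}(1-x)=\psi(q_t(x))\big(\psi'(q_t(x))B_j+DB_j\big). \]
Since $\psi'=h_0+h_1$, this is \eqref{deriv} for $j+1$.
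\end{proof}

\subsection{Proofs of Theorems \ref{T:poly} and \ref{T:bound}}
\begin{proof}[Proof of Theorem \ref{T:poly}]
Written backwards in time, \cite[Theorem 3.1]{J19} states that, without conditioning,
\begin{equation}\label{johnston}
\P\big(\rho^{k,T}_{t_i}=\gamma_i\ \forall i\le n,\ N_T\ge k\big)=\int_0^1\frac{x^{k-1}}{(k-1)!}\prod_{i=1}^{n+1}\prod_{\Gamma\in\gamma_i}F^{(j_i(\Gamma))}_{t_i-t_{i-1}}\big(1-q_{t_{i-1}}(x)\big)\,dx.
\end{equation}
Apply \eqref{deriv} to each factor, and let $b_i$ be the number of blocks of $\gamma_i$. As $\sum_{\Gamma\in\gamma_i}j_i(\Gamma)=b_{i-1}$, the powers of $\psi$ telescope:
\[ x^{k-1}\prod_{i=1}^{n+1}\frac{\psi(q_{t_i}(x))^{b_i}}{\psi(q_{t_{i-1}}(x))^{b_{i-1}}}=\frac{x^{k-1}\psi(q_T(x))}{\psi(x)^k}=\frac{q_T'(x)}{h(x)^{k-1}}. \]
Dividing by $Q(T)$ gives \eqref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bound}]
For $t\ge T$, $\rho^{k,T}_t$ is a single block, and so is $\BS(\Lambda_T(t))$ except with probability at most $k\,\E[e^{-\Lambda_T(T)}]$. We may therefore assume $t_n<T$. Throughout, $C$ depends only on $k$ and $n$.

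Fix a chain, and let $J$ be the random variable inside the expectation in \eqref{poly}. Comparison with \eqref{johnston} shows that $J\ge0$. The numerator of $J$ is homogeneous of degree $\sum_i(b_{i-1}-b_i)=k-1$. Hence $J$ is a fixed polynomial in the ratios $h_l(x_{t_i})/h(x_0)$.

Let $J_0$ be the value of this polynomial when the ratios with $l\ge1$, and also the ratio $h(x_T)/h(x_0)=e^{-\Lambda_T(T)}$, are replaced by zero. Put $r_i:=h(x_{t_i})/h(x_{t_{i-1}})$. By Lemma \ref{L:B},
\begin{align*}
J_0&=\frac{(b_n-1)!}{(k-1)!}\prod_{i=1}^{n+1}(r_1\cdots r_{i-1})^{b_{i-1}-b_i}\ \prod_{i=1}^n\prod_{\Gamma\in\gamma_i}\prod_{l=1}^{j_i(\Gamma)-1}(l-r_i)\\
&=\prod_{i=1}^n\Bigg(\frac{(b_i-1)!}{(b_{i-1}-1)!}\,r_i^{b_i-1}\prod_{\Gamma\in\gamma_i}\prod_{l=1}^{j_i(\Gamma)-1}(l-r_i)\Bigg).
\end{align*}
By \eqref{BStrans}, this is the conditional probability, given $P_T$, that $\BS(\Lambda_T(t_i))=\gamma_i$ for all $i\le n$.

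Consider the event that $\Delta(x_{t_i})\le|h(x_0)|$ for all $0\le i\le n+1$. Its complement has probability at most $(n+2)\eps_T$. On this event all the ratios are bounded by $C$, by Lemma \ref{L:h}, and so
\[ |J-J_0|\le C\Big(\sum_{i=0}^{n+1}1\wedge\frac{\Delta(x_{t_i})}{|h(x_0)|}+e^{-\Lambda_T(T)}\Big). \]
Off this event we use $J\ge0$ and $J_0\le1$. It follows that $\E[J]\ge\E[J_0]-C\eps_T$. Replacing the conditioning on $\{N_T>0\}$ in \eqref{poly} by conditioning on $\{N_T\ge k\}$ can only increase the left-hand side. So every chain has probability under $\rho^{k,T}$ at least its probability under $\BS\circ\Lambda_T$ minus $C\eps_T$. Summing over the finitely many chains bounds the total variation distance.
\end{proof}

\section{Proofs of asymptotic-$T$ results}\label{S:asy}

\subsection{Supercritical asymptotics}\label{S:super}
Let $m>1$. Since $Q(T)\downarrow x^*$, the law of $x_T$ converges in total variation to that of a uniform variable $Z$ on $(0,x^*)$. Put $V:=\chi^{-1}(Z)$. Its density $|\psi(\chi(v))|/x^*$ is positive on $\R$ and at most $1/x^*$. Outside an event of probability $o(1)$, which we ignore, we may take
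\begin{equation}\label{superclock}
x_t=\chi(T+V-t),\qquad\Lambda_T(t)=\log\frac{g(T+V)}{g(T+V-t)}.
\end{equation}

\begin{lem}\label{L:super}
If $m=\infty$, then $\eps_T\to0$.
\end{lem}
\begin{proof}
Since $g(v)\to\infty$, we have $\E[g(V)/g(T+V)]\to0$. This deals with the second term of $\eps_T$.

For the first term, fix $A\ge1$ and define $x_A$ by $h(x_A)=-A$. If $x_t\ge x_A$, then $\Delta(x_t)\le1+A$ by Lemma \ref{L:h}. This event contributes at most $\E[1\wedge(1+A)/g(T+V)]$, which tends to zero. If $x_t<x_A$, we use $|h(x_0)|\ge|h(x_t)|$ and the bound on the density of $V$. This event contributes at most $1/x^*$ times
\[ \int_{\{g>A\}}\frac{\Delta(\chi(v))}{g(v)}\,dv=\int_0^{x_A}\frac{\Delta(x)}{h(x)^2}\frac{dx}x\le3\int_0^{x_A}\Big(\frac1{|h(x)|}-\frac1{|h(x/2)|}\Big)\frac{dx}x\le\frac{3\log2}A. \]
Here we used $|h(x/2)|\le2|h(x)|+1\le3|h(x)|$ for $x\le x_A$. Both bounds are uniform in $t$, and $A$ is arbitrary.
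\end{proof}

\begin{prop}\label{P:super}
If $m=\infty$, there is a scaling limit if and only if \textup{III} or \textup{IV} holds, and the limit is then as stated in Theorem \ref{T:class}.
\end{prop}
\begin{proof}
Under III or IV we have
\begin{equation}\label{flat}
g(T+v)/g(T)\to1\qquad\text{for every }v\in\R.
\end{equation}
By \eqref{superclock} and monotonicity, $\Lambda_T(a_Tt)$ then converges in probability to $-\theta\log(1-t)_+$ or to $t$, respectively. Theorem \ref{T:bound} and Lemma \ref{L:super} give the stated limits.

Conversely, suppose there is a scaling limit. The same two results give, uniformly in $t>0$,
\[ \P(X_T>t)=\E\big[g(T+V-t)/g(T+V)\big]+o(1). \]
For a fixed $t=3K$ the left-hand side tends to one. On the event $V\in[K,2K]$, the ratio on the right is at most $g(T-K)/g(T+K)$. This proves \eqref{flat}. Using monotonicity again, we find that
\begin{equation}\label{gconv}
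g(T-a_Tt)/g(T)\to\P(X>t)
\end{equation}
at all continuity points $t>0$.

Let $U$ be the inverse of the homeomorphism $\log g:\R\to\R$, and put $a(y):=a_{U(y)}$. Let $\phi(r)\in(0,\infty)$ be the right-continuous quantile of $X$ at level $1-e^{-r}$. Passing to quantiles in \eqref{gconv},
\[ \frac{U(y)-U(y-r)}{a(y)}\to\phi(r)\qquad(y\to\infty) \]
at all continuity points $r>0$. If $r$, $s$ and $r+s$ are continuity points, it follows that $a(y-r)/a(y)$ has a limit $\sigma(r)\ge0$, and that $\phi(r+s)=\phi(r)+\sigma(r)\phi(s)$. Exchanging $r$ and $s$ shows that $\sigma=1-c\phi$ for a constant $c$. By right-continuity,
\[ \phi(r+s)=\phi(r)+\phi(s)-c\,\phi(r)\phi(s)\qquad\text{for all }r,s>0. \]

If $c=0$, then $\phi$ is linear and $X$ is exponential. After multiplying $a_T$ by a constant, \eqref{gconv} is IV.

If $c\ne0$, then $\sigma=1-c\phi$ is monotone and satisfies $\sigma(r+s)=\sigma(r)\sigma(s)$. It is not constant, because $X$ is not. Hence $\sigma(r)=e^{-r/\theta}$, and $\theta>0$ because $a(y)\to\infty$. Rescale so that $c=1$; then $\P(X>t)=(1-t)_+^\theta$. The increments $U(y)-U(y-1)$ are asymptotic to $(1-e^{-1/\theta})a(y)$, and $a(y-1)/a(y)\to e^{-1/\theta}<1$. Summing these geometrically growing increments gives $U(y)\sim a(y)$, that is, $a_T\sim T$. Now \eqref{gconv} is III.
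\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}(a)]
Use \eqref{poly} at the backward times $T-t$, for finitely many fixed $t$. The product of derivatives in \eqref{johnston} is at most $F_T^{(k)}(1-x)$, since these products sum over chains to $F_T^{(k)}(1-x)$ \cite[Lemma 3.3]{J19}. So the event $\{P_T>x^*/2\}$ contributes at most
\[ \frac1{Q(T)}\int_{x^*/2}^1\frac{x^{k-1}}{(k-1)!}F_T^{(k)}(1-x)\,dx=\frac{\P\big(N_T\ge k,\ \mathrm{Bin}(N_T,x^*/2)<k\big)}{Q(T)}. \]
This tends to zero, because $N_T$ tends almost surely to $0$ or $\infty$. For the same reason $\P(N_T\ge k\mid N_T>0)\to1$.

On $\{P_T\le x^*/2\}$ the integrand in \eqref{poly} is bounded, by Lemma \ref{L:h}. We have $x_{T-t}=q_{-t}(Z)$ and $x_0=q_{-T}(Z)\to0$. As $\Delta(0+)=0$, Lemma \ref{L:h} gives $\bh(x_0)\to\mathbf e$, and bounded convergence gives the stated limit. In particular
\[ \P(\tau_T<t)\to\frac{\E[\psi'(q_{-t}(Z))-\psi'(Z)]}{1-m}. \]
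Since $\E[\psi'(Z)]=0$ and $\psi'(0+)=1-m$, the right-hand side tends to one as $t\to\infty$. This proves tightness.
\end{proof}

\subsection{Critical asymptotics}
Let $m=1$. Then $w(v)\to\infty$, and $w'=Qh'(Q)/h(Q)\in(0,1]$ by concavity of $h$. The function
\[ \kappa(v):=\psi'(Q(v))=\frac{1+w'(v)}{w(v)} \]
is decreasing and lies between $1/w$ and $2/w$. Define $R_T$ by $P_T=Q(R_T)$. Then
\begin{equation}\label{critclock}
x_t=Q(R_T+t),\qquad\Lambda_T(t)=\log\frac{w(R_T+t)}{w(R_T)},\qquad\P(R_T>v)=\exp\Big(-\int_T^{T+v}\frac{du}{w(u)}\Big).
\end{equation}
Write $M=w(T)$. The density $p_T(v)=\psi(Q(T+v))/Q(T)$ of $R_T$ is decreasing, with $p_T(0)=1/M$. Since $0<w'\le1$,
\begin{equation}\label{Rtail}
e^{-v/M}\le\P(R_T>v)\le\frac1{1+v/M}.
\end{equation}
Also $\P(N_T=1\mid N_T>0)=q_T'(1)/Q(T)=w(0)/w(T)\to0$. So \eqref{pair} gives, uniformly in $0<t<T$,
\begin{equation}\label{critpair}
\P(X_T>t)=\int_0^\infty p_T(v)\,w(v)\big(\kappa(v+t)-\kappa(v+T)\big)\,dv+o(1).
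\end{equation}

\begin{lem}\label{L:crit}
If $w(T)=o(T)$, then $\eps_T\to0$.
\end{lem}
\begin{proof}
Fix $K>1$. By \eqref{Rtail}, the event $\{R_T>KM\}$ has probability at most $1/K$. Hence
\[ \E[e^{-\Lambda_T(T)}]\le1/K+w(KM)/M. \]
In the first term of $\eps_T$ we have $\Delta(x_t)/h(x_0)=w(R_T)\Delta(Q(R_T+t))$. Suppose $R_T\le KM$, and put $A:=Kw(KM)$. If $w(R_T+t)>A$, this quantity is at most $w(R_T)/w(R_T+t)\le1/K$. Otherwise we use $w(R_T)\le w(R_T+t)$ and $p_T\le1/M$. With $h(x_A)=1/A$, the resulting contribution is at most $1/M$ times
\[ \int_{\{w\le A\}}w(v)\Delta(Q(v))\,dv=\int_{x_A}^1\frac{\Delta(x)}{h(x)^2}\frac{dx}x\le\int_{x_A}^1\Big(\frac1{h(x/2)}-\frac1{h(x)}\Big)\frac{dx}x\le\frac{\log2}{h(x_A/2)}\le2A. \]
Altogether $\eps_T\le3/K+(2K+1)w(KM)/M$. Let $T\to\infty$ and then $K\to\infty$.
\end{proof}

We turn to necessity. The next proposition extracts a limit of the flow along a subsequence, and then identifies it from the behaviour of the density of $X$ at the two ends of its support.

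\begin{prop}\label{P:rigid}
\begin{itemize}
\item[(a)] If $\limsup w(T)/T>0$, then $X_T/T$ does not tend to zero in probability.
\item[(b)] If, for some $a_T>0$, $X_T/a_T$ converges in law to a finite random variable $X$ that is not almost surely zero, then $w(T)/T$ converges.
\end{itemize}
\end{prop}
\begin{proof}
Suppose that $T_n\to\infty$ and $w(T_n)/T_n\to c>0$.

\emph{Step 1: a limiting flow.} The functions $\lambda\mapsto T_nh(Q(T_n)\lambda)$ are positive, increasing and concave, and their values at $1$ tend to $1/c$. By Lemma \ref{L:h}, along a subsequence they converge locally uniformly on $(0,\infty)$, with all derivatives, to a positive increasing concave function $\bar h$. It satisfies $\lambda^i|\bar h^{(i)}(\lambda)|\le2^ii!\,\bar h(\lambda)$, so it is real analytic. Put $\bar\psi(\lambda):=\lambda\bar h(\lambda)$.

By \eqref{kolm}, the function $Q_n(v):=Q(T_nv)/Q(T_n)$ satisfies
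\[ \int_1^{Q_n(v)}\frac{d\lambda}{\lambda\,T_nh(Q(T_n)\lambda)}=1-v. \]
Taking $v=0$ and using Fatou's lemma, we see that
\[ v_0:=1-\int_1^\infty\frac{d\lambda}{\bar\psi(\lambda)}\in[0,1). \]
In particular $\bar h$ is unbounded. On $(v_0,\infty)$, $Q_n$ converges to the solution of $\bar Q'=-\bar\psi(\bar Q)$ with $\bar Q(1)=1$, which decreases from $\infty$ to $0$. Consequently, on this interval,
\[ w(T_nv)/T_n\to\bar w(v):=1/\bar h(\bar Q(v)),\qquad T_n\kappa(T_nv)\to\bar\kappa(v):=\bar\psi'(\bar Q(v)). \]
We have $\bar w(v_0+)=0$, so by monotonicity the first convergence also holds on $[0,v_0]$, with $\bar w:=0$ there. The function $\bar\psi$ is convex, analytic and not affine, so $\bar\kappa$ is strictly decreasing. Concavity of $\bar h$ gives $\lambda\bar\psi''\le2\bar h$. Thus, on $(v_0,\infty)$,
\begin{equation}\label{barbounds}
0\le\bar w'\le1,\qquad\bar\kappa\ge1/\bar w,\qquad|\bar\kappa'|\le2/\bar w^2.
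\end{equation}

For $s>v_0$, the density of $R_{sT_n}/T_n$ converges pointwise, and hence in $L^1$, to the probability density $\bar p_s(v):=\bar\psi(\bar Q(s+v))/\bar Q(s)$. In \eqref{critpair} the factor multiplying $p_T$ lies in $[0,2]$. So for $v_0<t<s$,
\begin{equation}\label{Glimit}
\P(X_{sT_n}>tT_n)\to\int_0^\infty\bar p_s(v)\,\bar w(v)\big(\bar\kappa(v+t)-\bar\kappa(v+s)\big)\,dv>0.
\end{equation}
Taking $s=1$ proves (a).

\emph{Step 2: self-similarity.} Now assume the hypothesis of (b). By \eqref{Glimit}, and because $X_{sT_n}\le sT_n$, every limit point $b$ of $a_{sT_n}/T_n$ lies in $(0,\infty)$, and $bX$ has essential supremum $s$. So $X$ is bounded, and we may normalise $a_T$ so that its essential supremum is $1$. Then $b=s$, and the limit in \eqref{Glimit} equals $\P(X>t/s)$. By \eqref{barbounds} we may differentiate in $t$. With $\sigma(u):=-\frac{d}{du}\P(X>u)$, this gives
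\begin{equation}\label{selfsim}
\sigma(t/s)=s\int_{v_0}^\infty\bar p_s(v)\,\bar w(v)\,|\bar\kappa'(v+t)|\,dv,\qquad v_0<t<s.
\end{equation}

\emph{Step 3: $v_0=0$.} Letting $t\uparrow s$ in \eqref{selfsim} shows that $\sigma(1-)$ exists and is positive. If $v_0>0$, then \eqref{barbounds} also gives
\[ \sigma(1-)\le\frac{2s}{\bar w(2v_0)}\cdot\frac{\bar Q(s+v_0)}{\bar Q(s)}\qquad\text{for every }s>v_0. \]
The right-hand side tends to zero as $s\downarrow v_0$, a contradiction.

\emph{Step 4: $\bar w$ is linear.} Put $I(t):=\int_0^1\bar w(v)|\bar\kappa'(v+t)|\,dv$. Since $\bar\kappa(0+)=\infty$, Fatou's lemma and \eqref{barbounds} give
\[ \liminf_{t\downarrow0}I(t)\ge\int_0^1\frac{|\bar\kappa'(v)|}{\bar\kappa(v)}\,dv=\infty. \]
For each $\eta>0$, the range $v>\eta$ makes a bounded contribution to both $I(t)$ and \eqref{selfsim}. Also $\bar p_s$ is continuous, with $\bar p_s(0)=1/\bar w(s)$. Therefore, for every $s>0$,
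\begin{equation}\label{smallt}
\sigma(t/s)\sim\frac{s}{\bar w(s)}\,I(t)\qquad(t\downarrow0).
\end{equation}
So $\sigma(t/s)/\sigma(t)\to cs/\bar w(s)$. A limit of this form is multiplicative in $s$, and this one is continuous, so $\bar w$ is a constant multiple of a power of $s$. As $\bar w(0+)=0$ and $\bar w'\le1$ on all of $(0,\infty)$, we must have $\bar w(s)=cs$.

It follows that $\bar\kappa(v)=(1+\bar w')/\bar w=(1+c)/(cv)$, and \eqref{smallt} becomes
\[ \sigma(t)\sim(1+1/c)\log(1/t)\qquad(t\downarrow0). \]
Hence $c$ is determined by the law of $X$, and $w(T)/T$ has at most one positive limit point. The set of limit points of this bounded continuous function is an interval, so it is a single point.
\end{proof}

\begin{prop}\label{P:II}
Suppose $w(T)=o(T)$. There is a scaling limit if and only if \textup{II} holds, and the limit is then as stated in Theorem \ref{T:class}.
\end{prop}
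\begin{proof}
Assume II. By the uniform convergence theorem for regularly varying functions, $w(T+vM)/M\to1$ locally uniformly in $v$. So \eqref{critclock} shows that $R_T/M$ converges in law to $\mathcal E$, and that $(\Lambda_T(Mt))_{t>0}$ converges to $(\delta\log(1+t/\mathcal E))_{t>0}$. Theorem \ref{T:bound} and Lemma \ref{L:crit} give the stated limit.

Conversely, suppose there is a scaling limit on the scale $a=a_T$, and put
\[ A_T(t):=e^{-\Lambda_T(at)}=\frac{w(R_T)}{w(R_T+at)}. \]

\emph{Step 1: the clock converges.} Take $t_1<\dots<t_n$ and integers $l_i\ge0$. Consider the event that, for each $i$, the first $1+l_i+\dots+l_n$ labels lie in distinct blocks at time $at_i$. By Theorem \ref{T:bound} and Lemma \ref{L:crit}, its probability is $\E[\prod_iA_T(t_i)^{l_i}]+o(1)$. So all these moments converge, and $A_T$ converges to a $[0,1]$-valued process $A$. We have $\E[A(t)]=\P(X>t)$ at continuity points. With $\eta:=1/100$, fix $0<t_-<1<t_+$ such that $\E[A(t_-)]>1-\eta$ and $\E[A(t_+)]<\eta$. For large $T$,
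\begin{equation}\label{tminus}
\P\big(A_T(t_-)\le1/2\big)\le2\eta.
\end{equation}

\emph{Step 2: the scale takes all large values.} The function
\[ \Phi_T(b):=\int_0^\infty e^{-t}\,\E\Big[\frac{w(R_T)}{w(R_T+bt)}\Big]dt \]
is jointly continuous, and decreases strictly from $1$ to $0$ in $b$. Moreover $\Phi_T(\lambda a_T)\to1-\E[e^{-X/\lambda}]$, which is strictly decreasing in $\lambda$. So the solution $b$ of $\Phi_T(b)=1-\E[e^{-X}]$ is continuous in $T$ and asymptotic to $a_T$.

Let $\ell^+(\lambda)$ and $\ell^-(\lambda)$ be the upper and lower limits of $w(\lambda y)/w(y)$ as $y\to\infty$. Let $b_T$ be either $a_T$ or $a_T+M$. In both cases $b_T$ is asymptotic to a continuous function tending to infinity. By monotonicity of $w$, whenever $1<\lambda<c_2/c_1<\lambda'$,
\begin{equation}\label{transfer}
\ell^+(\lambda)\le\limsup_{T\to\infty}\frac{w(c_2b_T)}{w(c_1b_T)},\qquad\liminf_{T\to\infty}\frac{w(c_2b_T)}{w(c_1b_T)}\le\ell^-(\lambda')\le\lambda'.
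\end{equation}
The last inequality holds because $w(y)=o(y)$.

\emph{Step 3: $\liminf a_T/M>0$.} Suppose that $a_T/M\to0$ along a subsequence, and fix $n$. The density of $R_T$ is decreasing and at most $1/M$, so shifting $R_T$ by $d$ changes its law by at most $d/M$ in total variation. Thus each of the ratios
\[ \frac{w(R_T+(j-1)at_+)}{w(R_T+jat_+)},\qquad1\le j\le n, \]
has mean tending to $\E[A(t_+)]$ along the subsequence. Their product is $A_T(nt_+)$, so the inequality of arithmetic and geometric means gives $\E[A(nt_+)^{1/n}]\le\eta$. This is a property of the limit $A$. It implies that $\P(A_T(nt_+)\ge2^{-n})\le3\eta$ for \emph{all} large $T$.

By \eqref{Rtail}, $\P(M\le R_T\le3M)\ge e^{-1}-1/4>5\eta$. In view of \eqref{tminus}, for all large $T$ there is therefore a point $v\in[M,3M]$ with
\[ w(v+nt_+a)\ge2^nw(v)\ge2^{n-1}w(v+t_-a). \]
With $b_T=a_T+M$, this gives $w((3+nt_+)b_T)\ge2^{n-1}w(t_-b_T)$. For large $n$ this contradicts \eqref{transfer}. So $\liminf a_T/M>0$, and by \eqref{Rtail}, $R_T/a_T$ is tight.

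\emph{Step 4: the limiting clock is not too large.} Choose $K$ with $\P(R_T>Ka)\le\eta$ for large $T$. Suppose that $\P(A(t)<\zeta)>5\eta$ for some $t\ge t_+$ and $\zeta>0$. Then for all large $T$ there is a point $v\le Ka$ with $w(v+ta)\ge w(v)/\zeta\ge w(v+t_-a)/(2\zeta)$. Hence
\begin{equation}\label{growth}
\liminf_{T\to\infty}\frac{w((K+t)a_T)}{w(t_-a_T)}\ge\frac1{2\zeta}.
\end{equation}
By \eqref{transfer} this is impossible for small $\zeta$, so $\P(A(t)>0)\ge1/2$ for all $t\ge t_+$. On the other hand, \eqref{growth} does hold for $t=t_+$ and $\zeta=1/4$, so $w$ is not slowly varying.

\emph{Step 5: regular variation.} Let $1<\lambda<\mu<\lambda'$, and choose $\epsilon>0$ with $\lambda(1+\epsilon)<\mu$ and $\mu+\epsilon<\lambda'$. Take $t\ge t_+$ so large that $\P(R_T>\epsilon ta)\le1/5$ for large $T$. On $\{R_T\le\epsilon ta\}$,
\[ \frac{w(\mu ta)}{w((1+\epsilon)ta)}\le\frac{A_T(t)}{A_T(\mu t)}\le\frac{w((\mu+\epsilon)ta)}{w(ta)}. \]
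Let $z$ be a median of $A(t)/A(\mu t)$ conditionally on $A(\mu t)>0$, and let $z'<z<z''$. By Step 4 and the portmanteau theorem, for large $T$ the middle ratio is less than $z''$ with probability greater than $1/5$, and exceeds $z'$ with probability greater than $1/5$. Both events therefore meet $\{R_T\le\epsilon ta\}$. The outer ratios are deterministic, so for all large $T$ the left one is less than $z''$ and the right one exceeds $z'$. By \eqref{transfer},
\[ \ell^+(\lambda)\le z\le\ell^-(\lambda'). \]
Thus $\ell^+=\ell^-<\infty$ at every continuity point $\lambda>1$ of the monotone function $\ell^-$. By the characterisation theorem \cite[Theorem 1.4.1]{BGT}, $w$ is regularly varying. Its index is at most $1$ because $w(y)=o(y)$, and it is positive by Step 4.
\end{proof}

\subsection{Subcritical asymptotics}
\begin{proof}[Proof of Theorem \ref{T:finite}(b)]
Formula \eqref{critclock} remains valid for $m<1$, and now $w(v)\to1/(1-m)$. So the density of $R_T$ converges pointwise, and hence in $L^1$, to that of $R$. Since $1-m\le h\le1$, Lemma \ref{L:h} shows that the integrand in \eqref{poly} is bounded and that $\bh(x_T)\to\mathbf e$. Thus \eqref{poly} converges to the stated expression. The case $n=0$ shows that $\P(N_T\ge k\mid N_T>0)$ converges. Its limit is positive, because $\P(N_T\ge k)\ge Q(T-1)\P(N_1\ge k)$. Finally, \eqref{pair} is at most $(\psi'(Q(t))-\psi'(0+))/(1-m)$, which gives tightness.
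\end{proof}

\subsection{Proofs of Theorems \ref{T:BS} and \ref{T:class} and Corollary \ref{C:ex}}
\begin{proof}[Proof of Theorem \ref{T:BS}]
Sufficiency follows from Theorem \ref{T:bound} and Lemmas \ref{L:super} and \ref{L:crit}. For necessity, taking $t_1=T$ shows that $d_{2,1}(T)\ge\E[h(x_T)/h(x_0)]$. If $m$ is finite and $m\neq1$, then $h$ is bounded and $\E|h(x_T)|$ has a positive limit, so this expectation does not tend to zero. If $m=1$ and $w(T)\ge cT$, then by \eqref{Rtail} and $w'\le1$,
\[ \E\Big[\frac{w(R_T)}{w(R_T+T)}\Big]\ge\P(R_T>T)\,\frac{w(T)}{w(T)+T}\ge\frac{c\,e^{-1/c}}{1+c}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
By Theorem \ref{T:finite}, $X_T$ is tight if $m<1$, and $X_T/T\to1$ in probability if $1<m<\infty$. Neither is compatible with a scaling limit. The case $m=\infty$ is Proposition \ref{P:super}.

Let $m=1$. With $x=Q(T)$ we have
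\[ \frac{w(T)}T=\frac{x/\psi(x)}{\int_x^1dy/\psi(y)}. \]
By Karamata's theorem and its converse \cite[Theorems 1.5.11 and 1.6.1]{BGT}, this tends to $c>0$ if and only if $\psi$ is regularly varying at zero with index $1+c$. Necessarily $c\le1$, as $w'\le1$. This is the equivalence in I, and under I the limit is given by \cite{HJP}.

If there is a scaling limit, then $w(T)/T$ converges by Proposition \ref{P:rigid}(b). A positive limit gives I, and the limit zero is covered by Proposition \ref{P:II}.

Finally, suppose $X_T/T$ converges in law to a limit that is not almost surely zero. Again $w(T)/T$ converges, and we must exclude the limit zero. Suppose that $w(T)=o(T)$, and choose $u\in(0,1)$ such that $\liminf\P(X_T>uT)>0$. By Theorem \ref{T:BS}, $\E[w(R_T)/w(R_T+uT)]$ is bounded away from zero for large $T$. With \eqref{Rtail}, this gives constants $K$ and $C$ such that $w(uT)\le Cw(Kw(T))$ for all large $T$. Replacing $T$ by $T/u$ and using $w(y)=o(y)$, we get $w(T)=o(w(T/u))$. Iterating shows that $w$ grows faster than any power, contradicting $w'\le 1$.
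\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ex}]
By \eqref{hseries} and Karamata's theorem for power series \cite[Corollary 1.7.3]{BGT}, in each of the examples we have, as $x\downarrow0$,
\[ h(x)\sim\sum_{j>1/x}\P(L>j)\quad\text{if }m=1,\qquad-h(x)\sim\sum_{j\le1/x}\P(L>j)\quad\text{if }m=\infty. \]
Put $y=-\log Q$ in the first case and $y=-\log\chi$ in the second. Then $y'=|h(e^{-y})|$, which equals $1/w$ or $g$ respectively. The asymptotics below show in particular that none of the examples explodes.

For $\beta\ne0$ we have $y'\sim(c/|\beta|)y^\beta$. If also $\beta<1$, then $y'(v)$ is asymptotic to a constant multiple of $v^{\beta/(1-\beta)}$, which gives the first and third items. If $\beta=1$, then $(\log y)'\to c$ and $g\sim cy$, so $\Lambda_T(t)\to ct$ by \eqref{superclock}. If $\beta=0$, then $y'\sim c\log y$, so $g(v)\sim c\log v$ and $\Lambda_T(T-T^u)\to\log(1/u)$. In these two cases Theorem \ref{T:BS} completes the argument.

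If $y'\sim e^{-\sqrt y}$, then $v\sim2\sqrt y\,e^{\sqrt y}$, and so $w(v)\sim v/(2\log v)$. If $y'\sim y/\log y$, then $(\log y)'\sim(2v)^{-1/2}$, and so $g(T-t\sqrt{2T})/g(T)\to e^{-t}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ath} \textsc{Athreya, K.B.} (2012). Coalescence in the recent past in rapidly growing populations. \emph{Stoch. Proc. Appl.} \textbf{122} 3757--3766.

\bibitem{AN} \textsc{Athreya, K.B. and Ney, P.E.} (1972). \emph{Branching Processes}. Springer.

\bibitem{BLG} \textsc{Bertoin, J. and Le Gall, J.-F.} (2000). The Bolthausen-Sznitman coalescent and the genealogy of continuous-state branching processes. \emph{Probab. Theory Related Fields} \textbf{117} 249--266.

\bibitem{BGT} \textsc{Bingham, N.H., Goldie, C.M. and Teugels, J.L.} (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{BS} \textsc{Bolthausen, E. and Sznitman, A.-S.} (1998). On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} \textbf{197} 247--276.

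\bibitem{Grey} \textsc{Grey, D.R.} (1977). Almost sure convergence in Markov branching processes with infinite mean. \emph{J. Appl. Probab.} \textbf{14} 702--716.

\bibitem{HJP} \textsc{Harris, S.C., Johnston, S.G.G. and Pardo, J.C.} (2024). Universality classes for the coalescent structure of heavy-tailed Galton-Watson trees. \emph{Ann. Probab.} \textbf{52}. arXiv:2302.02960.

\bibitem{HJP26} \textsc{Harris, S.C., Johnston, S.G.G. and Pardo, J.C.} (2026). Behaviour near explosion in continuous-time Galton-Watson trees. arXiv:2610.01810.

\bibitem{HJR} \textsc{Harris, S.C., Johnston, S.G.G. and Roberts, M.I.} (2020). The coalescent structure of continuous-time Galton-Watson trees. \emph{Ann. Appl. Probab.} \textbf{30} 1368--1414.

\bibitem{J19} \textsc{Johnston, S.G.G.} (2019). The genealogy of Galton-Watson trees. \emph{Electron. J. Probab.} \textbf{24}.

\bibitem{JL} \textsc{Johnston, S.G.G. and Lambert, A.} (2023). The coalescent structure of uniform and Poisson samples from multitype branching processes. \emph{Ann. Appl. Probab.} \textbf{33}.

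\bibitem{LS} \textsc{Lager{\aa}s, A.N. and Sagitov, S.} (2008). Reduced branching processes with very heavy tails. \emph{J. Appl. Probab.} \textbf{45}. arXiv:0710.2755.

\bibitem{Lam} \textsc{Lambert, A.} (2003). Coalescence times for the branching process. \emph{Adv. Appl. Probab.} \textbf{35} 1071--1089.

\bibitem{Pit} \textsc{Pitman, J.} (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} \textbf{27} 1870--1902.

\bibitem{Sch} \textsc{Schweinsberg, J.} (2003). Coalescent processes obtained from supercritical Galton-Watson processes. \emph{Stoch. Proc. Appl.} \textbf{106} 107--139.

\bibitem{Sla} \textsc{Slack, R.S.} (1972). Further notes on branching processes with mean 1. \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.} \textbf{25} 31--38.
\end{thebibliography}
\end{document}
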